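# A convergent squeezed-field path integral for Bose-Einstein condensates and its optimal sampling cost

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a real-time path integral over squeezed coherent states for a lattice Bose gas with its full quartic interaction. It is an average over a probability measure, and it converges to the exact propagator as a cutoff is removed, with an error bound that is uniform in the volume. We then determine the smallest second moment of the weights that any such representation can have. For $M$ sites with $n$ atoms per site, at fixed mean-field energy, time and accuracy, it is $\exp[(\kappa+o(1))M\ln n/n]$ for $M\gg n\gg1$. For coherent states it is $\exp[(\sigma+o(1))M]$. Both constants are explicit, and our path integral attains the first.

## I. Introduction

A path integral depends on the family of states from which its paths are built. For bosons the standard choice is the coherent states. In real time, the contributions of different paths cancel strongly. This sign problem limits numerical evaluation, and one may ask how much a larger family of states can reduce it.

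Seifie, Singh and Mathey [1] proposed a path integral over squeezed coherent states, also called Gaussian states. They found a squeezing oscillation at twice the Bogolyubov frequency, interpreted it as second sound, and suggested that numerical methods be generalized in the same way. Their construction is formal, since its measure is normalized by the area of the complex plane. They evaluate it for a Hamiltonian truncated at second order.

Exact stochastic representations with coherent or Hartree states were given in [2], and a Gaussian phase-space representation in [3]. The variational dynamics of a single Gaussian state was studied in [4]. Norm approximations and their corrections are known in the mean-field limit [5,6], and for large volumes that are tied to the density [7]. Recent algorithms sample superpositions of coherent states [8] or Gaussian states [9,10]. The cost of the latter is set by the Gaussian extent, which is not multiplicative in general [10], so many-mode values do not follow from single-mode ones. For squeezed states, bounds on a related measure of nonclassicality were given in [11]. To our knowledge, the optimal cost has not been determined for an extended interacting gas.

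In this paper we give a convergent squeezed-field path integral that keeps the whole interaction. We prove that no representation by Gaussian states has a smaller cost exponent, and we compute the corresponding exponent for coherent states. Squeezing lowers the exponent by a factor of order $n/\ln n$, also when the thermodynamic limit is taken first. All proofs are in App. A.

## II. Convergent squeezed field path integral

We use the Bose-Hubbard discretization of $|\phi|^4$ theory on a periodic lattice of $M=L^d$ sites,

$$H=\sum_{x,y}h_{xy}b_x^\dagger b_y+\frac{g}{2n}\sum_x b_x^{\dagger2}b_x^2 . \tag{1}$$

Here $\hbar=1$, $n$ sets the filling, and $g$ is the mean-field energy. The Hermitian matrix $h$ contains the hopping and any external potential. We abbreviate

$$\varepsilon=n^{-1/2},\qquad \theta=n^{-1/6},\qquad K_0=M/n .$$

The initial state is $\Psi(0)=\mathcal U|0\rangle$, with

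$$\mathcal U=D(\sqrt n\,\varphi)\,S,\qquad \alpha_x\equiv S^\dagger b_xS=\sum_y(u_{xy}b_y+v_{xy}b_y^\dagger). \tag{2}$$

$D$ is the displacement operator and $S$ is a unitary Bogolyubov transformation. For a matrix $A$, let $\|A\|_*$ be the largest row or column sum of $(1+|x-y|)|A_{xy}|$. We assume that the initial data and the final time $t$ obey

$$\max_x|\varphi_x|,\ \|u\|_*,\ \|v\|_*,\ \|h\|_*,\ |g|,\ t\ \le C_0 . \tag{3}$$

Constants $C$ may depend on $C_0$ and $d$, but never on $M$ or $n$. We take $n$ larger than such a constant.

We first fix the classical trajectory. With $\rho_x=(vv^\dagger)_{xx}$ and $\tilde\rho_x=(uv^T)_{xx}$, it solves the Hartree-Fock-Bogolyubov equations [4,12]

$$\begin{aligned}
i\dot\varphi&=h\varphi+g(|\varphi|^2+2\varepsilon^2\rho)\varphi+g\varepsilon^2\tilde\rho\,\varphi^*,\\
i\dot u&=h_\varphi u+\Delta v^*,\qquad i\dot v=h_\varphi v+\Delta u^*,
\end{aligned}\tag{4}$$

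where $h_\varphi=h+2g\,\mathrm{diag}(|\varphi|^2+\varepsilon^2\rho)$ and $\Delta=g\,\mathrm{diag}(\varphi^2+\varepsilon^2\tilde\rho)$. This defines $\mathcal U(s)$ for $0\le s\le t$.

We write the exact state as $\Psi(s)=e^{-iHs}\Psi(0)=\mathcal U(s)\Phi(s)$. With a suitable phase of $\mathcal U$, we have $\Phi(0)=|0\rangle$ and $i\dot\Phi=V\Phi$, where

$$V=g\varepsilon\sum_x\big(\varphi_x:\!\alpha_x^{\dagger2}\alpha_x\!:+\,\mathrm{h.c.}\big)+\frac{g\varepsilon^2}{2}\sum_x:\!\alpha_x^{\dagger2}\alpha_x^2\!: . \tag{5}$$

The colons denote normal ordering of $b$ and $b^\dagger$. Equation (5) is exact.

Next we define the measure on paths. Let $m=(m_x)$ be the occupation numbers in this moving frame, and let $N=\sum_xm_x$ and $Q=\sum_xm_x^2$. We choose a cutoff $K\ge K_0$. The process $m(s)$ starts at $m=0$ and stays in the finite set $Q\le K$. It jumps from $m$ to $m'$, where $m'=m$ is allowed, at the rate

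$$|V_{m'm}(s)|\;\theta^{N(m')-N(m)},\qquad V_{m'm}=\langle m'|V|m\rangle. \tag{6}$$

Jump representations of quantum dynamics are well known [13]. The cutoff on $Q$ and the power of $\theta$ are what will make this one optimal.

We also draw independent uniform angles $\vartheta_x$. Each realization then gives a path of squeezed coherent states,

$$G(s)=\mathcal U(s)\,D(\psi(s))|0\rangle,\qquad \psi_x(s)=\sqrt{m_x(s)}\,e^{i\vartheta_x}. \tag{7}$$

Its weight is

$$W=\theta^{-N(m)}\,e^{\int_0^t\lambda\,ds}\prod_{\rm jumps}\frac{-iV_{\rm jump}}{|V_{\rm jump}|}\ \prod_xc_{m_x}e^{-im_x\vartheta_x}. \tag{8}$$

Here $m=m(t)$, $\lambda(s)$ is the total jump rate out of $m(s)$, and $V_{\rm jump}$ is the matrix element in Eq. (6) at the time of the jump. Further, $c_j=(j!\,e^j/j^j)^{1/2}$ and $c_0=1$.

Our first result is that, for all $M$ and all $K\ge K_0$,

$$\boxed{\ \big\|\Psi(t)-\mathbb E[W\,G(t)]\big\|\le C\Big(\frac{K_0}{K}\Big)^{1/4},\qquad |W|\le n^{N(m(t))/6}\,e^{CK}.\ } \tag{9}$$

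The propagator to any final state $\Psi_b$ is therefore $\lim_{K\to\infty}\mathbb E[W\langle\Psi_b|G(t)\rangle]$. At each $K$ the weights are bounded. A prescribed accuracy requires only a fixed ratio $K/K_0$, whatever the volume.

## III. Optimal sampling cost

A path integral with a normalizable measure represents the final state as $\mathbb E[WG]$, with a random normalized state $G$ and a complex weight $W$. The mean of $R$ independent samples has mean square error $(\mathbb E|W|^2-\|\mathbb E[WG]\|^2)/R$. For a tolerance $0<\delta<1$ we therefore define the cost

$$\mathcal C=\inf\big\{\mathbb E|W|^2:\ \|\Psi(t)-\mathbb E[WG]\|\le\delta\big\}. \tag{10}$$

We write $\mathcal C_{\rm coh}$ if $G$ ranges over coherent states. We write $\mathcal C_{\rm sq}$ if it ranges over all pure Gaussian states, with arbitrary multimode squeezing. Resampling in proportion to $|W|$ shows that $(\mathbb E|W|)^2$ has the same infimum. Thus $\mathcal C_{\rm sq}$ is the Gaussian extent of [9,10], with a tolerance.

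Two numbers computed from the classical trajectory determine these costs. Let $V_+$ be the $b^\dagger b^\dagger b^\dagger$ part of $V$. The first number is defined by

$$X\equiv-i\int_0^tV_+\,ds=\frac{\varepsilon}{6}\sum_{x,y,z}T_{xyz}b_x^\dagger b_y^\dagger b_z^\dagger,\qquad
\kappa=\frac1{6M}\sum_{x,y,z}|T_{xyz}|^2, \tag{11}$$

with $T$ symmetric. The second involves the eigenvalues $\nu_j$ of $vv^\dagger$ at time $t$,

$$\sigma=\frac1{2M}\sum_j\big[(1+\nu_j)\ln(1+\nu_j)-\nu_j\ln\nu_j\big]. \tag{12}$$

Our main result is that, for every fixed $0<\delta<1$,

$$\boxed{\ \ln\mathcal C_{\rm sq}=\big(\kappa+o(1)\big)\,M\,\frac{\ln n}{n},\ } \tag{13}$$

$$\boxed{\ \ln\mathcal C_{\rm coh}=\big(\sigma+o(1)\big)\,M.\ } \tag{14}$$

The terms $o(1)$ vanish as $n\to\infty$ and $M/n\to\infty$, uniformly in the data (3). No other relation between $M$ and $n$ is needed.

The path integral of Sec. II attains Eq. (13). One takes $K/K_0$ large and fixed, and discards the paths that end with $N>(3\kappa+\gamma)K_0$, for arbitrarily small $\gamma>0$. In Eq. (7) the squeezing follows its classical trajectory, so Eq. (13) also shows that integrating over the squeezing field cannot improve the leading exponent. Neither can any larger tolerance $\delta<1$.

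Equation (13) has a simple interpretation. The classical trajectory absorbs the leading creation of single excitations and of pairs. About $\kappa M/n$ localized triples remain, and $\ln\mathcal C_{\rm sq}$ is the entropy of their positions.

## IV. Homogeneous condensate

Let $h$ have the dispersion $e_{\mathbf k}-g$, with $e_{\mathbf k}=2J\sum_i(1-\cos k_i)$ and $J,g>0$. We start from the unsqueezed condensate $\varphi=1$, $u=1$, $v=0$. Up to $O(1/n)$, Eq. (4) gives $\varphi=1$ and

$$u_{\mathbf k}=\cos\omega_{\mathbf k}t-i\,\frac{e_{\mathbf k}+g}{\omega_{\mathbf k}}\sin\omega_{\mathbf k}t,\qquad
v_{\mathbf k}=-i\,\frac{g}{\omega_{\mathbf k}}\sin\omega_{\mathbf k}t, \tag{15}$$

with $\omega_{\mathbf k}^2=e_{\mathbf k}(e_{\mathbf k}+2g)$. The eigenvalues $\nu_{\mathbf k}=|v_{\mathbf k}|^2$ in Eq. (12) oscillate at $2\omega_{\mathbf k}$. This is the squeezing oscillation of Ref. [1] at finite amplitude.

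For $M,n\to\infty$, the Fourier transform of Eq. (11) is

$$\kappa=\frac16\int\frac{d^dk_1\,d^dk_2}{(2\pi)^{2d}}\,|A|^2,\qquad
A=g\int_0^tds\sum_{\rm perm}\big(u_1^*u_2^*v_3+u_1^*v_2v_3\big). \tag{16}$$

The sum runs over the six permutations of $\mathbf k_1$, $\mathbf k_2$ and $\mathbf k_3=-\mathbf k_1-\mathbf k_2$. At zero momenta, $A=2(gt)^3-3i(gt)^2$ and $\nu_0=(gt)^2$. By continuity, $\kappa$ and $\sigma$ are strictly positive for every $t>0$. The ratio of the two exponents is therefore asymptotic to $(\sigma/\kappa)\,n/\ln n$.

Our estimates also test the side peaks at $\pm3\omega_{\mathbf k}$ that Ref. [1] predicts for the single-particle Green's function $g_1$. Let $d\ge2$. We take the zero mode to be coherent and the other modes to be in the Bogolyubov vacuum, with equilibrium coefficients $u_{\mathbf k,0}$ and $v_{\mathbf k,0}$. Under the full dynamics (1), for $0<t\le C_0$,

$$\frac1M\sum_{\mathbf k\ne0}\frac{|g_1(\mathbf k,t)-g_1^B(\mathbf k,t)|^2}{u_{\mathbf k,0}^2}\le\frac Cn, \tag{17}$$

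where $g_1^B$ is the Bogolyubov result. A side peak with the predicted weight $v_{\mathbf k,0}^2/4$ would contribute a positive amount independent of $n$. Such a peak is therefore absent in this state at weak coupling. Equation (17) does not address the finite-temperature simulations of Ref. [1].

## V. Conclusions

We have constructed a convergent squeezed-field path integral for the interacting lattice Bose gas and shown that its cost exponent is optimal among all representations by Gaussian states. Relative to coherent states, the exponent drops from $\sigma M$ to $\kappa M\ln n/n$. For the homogeneous condensate it remains extensive, so squeezing reduces the sign problem but cannot remove it.

These statements concern fixed times, large filling, and short-ranged initial squeezing as in Eq. (3). They refer to the whole state vector. Individual local observables may be much cheaper to compute.

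## Appendix A: Analytical calculations

Throughout, $M$ is finite and the states that we differentiate have finite moments of the total particle number. This property is preserved by $e^{-iHs}$ and by Gaussian unitaries, and it justifies the manipulations below. We use $m_x$ also for the operator $b_x^\dagger b_x$. A *bounded combination* is a linear combination whose coefficients have absolute sum at most $C$. Constants may depend on the degree of the polynomials involved.

### 1. Classical trajectory

We insert $\mathcal U^\dagger b\,\mathcal U=\sqrt n\varphi+\alpha$ into $H$ and apply Wick's theorem. This gives $\mathcal U^\dagger H\mathcal U=H_2+V$, with

$$H_2=\text{const}+:\!\alpha^\dagger h_\varphi\alpha\!:+\sum_x\Big(\sqrt n\,F_x\alpha_x^\dagger+\tfrac12\Delta_{xx}:\!\alpha_x^{\dagger2}\!:+\,\mathrm{h.c.}\Big).$$

Here $F$ is the right side of the first line of Eq. (4). The condition $i\,\mathcal U^\dagger\dot{\mathcal U}=H_2$ is equivalent to Eq. (4) together with a choice of phase. It implies $i\dot\Phi=V\Phi$.

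As long as $\rho_x,|\tilde\rho_x|\le n$, the quantity $\max_x|\varphi_x|$ grows at most at the rate $\|h\|_*+|g|$, because the real diagonal term only rotates phases. The norm $\|\cdot\|_*$ is submultiplicative, so Gronwall's inequality then gives $\|u\|_*,\|v\|_*\le C$. Hence $\rho_x,|\tilde\rho_x|\le C<n$, and these bounds hold on all of $[0,t]$. The same inequality gives the $O(1/n)$ accuracy of Eq. (15).

We call a kernel *local* if its absolute value, multiplied by one plus the diameter of its set of sites, has sum at most $C$ whenever any one index is held fixed. By Eq. (5), $V$ is a sum of normal ordered monomials of degree $j=3,4$, with coefficients $\varepsilon^{j-2}$ times local kernels. In particular, $T$ is local and $\kappa\le C$.

### 2. Local moments

Let $b^\#$ stand for $b$ or $b^\dagger$. We show that

$$\|b^\#_{x_1}\cdots b^\#_{x_j}\Phi(s)\|\le C. \tag{A1}$$

Consider the displaced state $\Psi'=D(\sqrt n\varphi)^\dagger\Psi=S\Phi$. Up to a constant, it evolves with

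$$H'=b^\dagger h'b+\sum_x(f_xb_x^\dagger+\mathrm{h.c.})+\frac g2\sum_xr_x^2,\qquad r_x=\varphi_x^*b_x+\varphi_xb_x^\dagger+\varepsilon m_x. \tag{A2}$$

Here $h'=h+g\,\mathrm{diag}(|\varphi|^2-\varepsilon^2/2)$, and $f=\sqrt n\,(h'\varphi-i\dot\varphi)$ is $O(\varepsilon)$ by Eq. (4).

Call the operators $1$, $b_x$, $b_x^\dagger$ and $\varepsilon b_x^\dagger b_y$ *elementary*, and let $\mathcal D=\partial_s+i[H',\,\cdot\,]$. All $r_x$ commute with each other, so $\mathcal Dr_x$ is a bounded combination of elementary operators. Since $[r_x,m_x]=\varphi_x^*b_x-\varphi_xb_x^\dagger$, the operator $\mathcal Dm_x$ is a bounded combination of products of two of them. For each integer $p\ge1$, it follows that $\mathcal D(r_x^{2p})$ and $\mathcal D(m_x^p)$ are bounded combinations of products of $2p$ elementary operators.

Such a product shifts the occupation numbers by a fixed bounded amount. Each factor has matrix elements of size at most $C(\sqrt w+\varepsilon w)$, where $w$ is one plus the largest occupation of the sites involved. The expectation value of the product is therefore at most $C\max_y\langle Y_y\rangle$ in modulus, with

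$$Y_y=1+m_y^p+(\varepsilon m_y)^{2p}.$$

Conversely, $r_x^{2p}$ equals $(\varepsilon m_x)^{2p}$ plus terms with $j\ge1$ factors linear in $b_x^\#$. As quadratic forms, these terms are bounded by $C(1+m_x)^{j/2}[\varepsilon(1+m_x)]^{2p-j}$. By Young's inequality, for a large enough constant $C'$,

$$\tfrac12Y_x\le Z_x\equiv r_x^{2p}+C'(1+m_x^p)\le CY_x .$$

Thus $|d\langle Z_x\rangle/ds|\le C\max_y\langle Z_y\rangle$. The initial values are bounded by Wick's theorem, since $\rho_x(0)\le C$. Gronwall's inequality gives $\langle m_x^p\rangle\le C$ in the state $\Psi'$, and hence Eq. (A1) with $\Psi'$ in place of $\Phi$. Each component of $SbS^\dagger=u^\dagger b-v^Tb^\dagger$ is a bounded combination of the $b^\#$, so Eq. (A1) follows.

### 3. Statistics of the excitations

For any polynomial $O(s)$ in the $b^\#$, we have $i\partial_s(O\Phi)=VO\Phi+([O,V]+i\dot O)\Phi$. If $O(0)|0\rangle=0$, then

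$$\|O\Phi(t)\|\le\int_0^t\|([O,V]+i\dot O)\Phi\|\,ds. \tag{A3}$$

The same holds at all earlier times. We first take $O=b_{\mathbf x}\equiv b_{x_1}\cdots b_{x_j}$ with $j\ge1$. By locality, $[b_{\mathbf x},V]$ is $\varepsilon$ times a bounded combination of monomials. Equation (A1) gives

$$\|b_{\mathbf x}\Phi\|\le C\varepsilon,\qquad \langle\Phi|m_x^p|\Phi\rangle\le C\varepsilon^2\quad(p\ge1). \tag{A4}$$

The second bound follows from the first by normal ordering. In the same way, every normal ordered monomial with at least one annihilator has norm $O(\varepsilon)$ on $\Phi$.

Next, let $X_{\mathbf x}$ be the polynomial in creation operators with $X_{\mathbf x}|0\rangle=b_{\mathbf x}X|0\rangle$, and take $O=b_{\mathbf x}-X_{\mathbf x}$. In the commutator of $b_{\mathbf x}$ with the cubic part of $V$, the normal ordered terms without an annihilator sum to $i\dot X_{\mathbf x}$. They cancel in Eq. (A3). The other terms carry a factor $\varepsilon$ and an annihilator. The commutator with the quartic part and $[X_{\mathbf x},V]$ both carry a factor $\varepsilon^2$. Therefore

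$$\|(b_{\mathbf x}-X_{\mathbf x})\Phi\|\le C\varepsilon^2. \tag{A5}$$

We need two cases, $X_x=\frac\varepsilon2\sum_{y,z}T_{xyz}b_y^\dagger b_z^\dagger$ and $X_{xyz}=\varepsilon T_{xyz}$. Summing the second against $\varepsilon T^*_{xyz}/6$ gives

$$\|(X^\dagger-\kappa K_0)\Phi\|\le C\varepsilon K_0. \tag{A6}$$

*The number of excitations concentrates.* Let $\xi=N/K_0-3\kappa$, and let $F(N)$ be $\xi$ clipped to the interval $[-1,1]$. We write $\langle FN\rangle=\sum_x\langle b_xF\Phi|b_x\Phi\rangle$ and replace $b_x\Phi$ by $X_x\Phi$. By Cauchy-Schwarz and Eqs. (A4) and (A5), the error is at most $C\langle N\rangle^{1/2}(M\varepsilon^4)^{1/2}\le C\varepsilon K_0$. Since $\sum_xb_x^\dagger X_x=3X$ and $F(N)X=XF(N+3)$,

$$\langle FN\rangle=3\langle X^\dagger\Phi|F(N+3)\Phi\rangle+O(\varepsilon K_0)=3\kappa K_0\langle F\rangle+O(\varepsilon K_0+1).$$

The last step uses Eq. (A6) and $|F(N+3)-F(N)|\le3/K_0$. Dividing by $K_0$ gives

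$$\big\langle\min(\xi^2,|\xi|)\big\rangle\le C(\varepsilon+1/K_0). \tag{A7}$$

*The excitations come in groups.* Divide the lattice into boxes with sides between $\ell$ and $2\ell$. Let $N_B$ be the occupation of box $B$, and let $N_{12}$ be the number of boxes with $N_B\in\{1,2\}$. Then

$$\langle N_{12}\rangle\le\sum_B\big\langle N_B\mathbb 1(N_B\le2)\big\rangle=\sum_B\sum_{x\in B}\|\mathbb 1(N_B\le1)\,b_x\Phi\|^2 .$$

We insert Eq. (A5). The projector removes the terms of $X_x$ with both $y$ and $z$ in $B$. By locality and Eq. (A1), the rest has norm at most $C\varepsilon/d_x$ on $\Phi$, where $d_x\ge1$ is the distance from $x$ to the outside of its box. Since $\sum_xd_x^{-2}\le CM/\ell$,

$$\langle N_{12}\rangle\le CK_0\,(\ell^{-1}+\varepsilon^2). \tag{A8}$$

### 4. Jump rates and convergence

We first show that, for $q=0$ and $q=2$,

$$\sum_{m'}|V_{m'm}|\,\theta^{N(m')-N(m)}\,|Q(m')-Q(m)|^q\le C\Big(K_0+\sum_xm_x^{2+q}\Big). \tag{A9}$$

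Consider a monomial of degree $j\in\{3,4\}$ in $V$, and let $\bar m$ be the largest occupation of its sites in the configuration $m$. Its matrix element times $|Q(m')-Q(m)|^q$ is at most $C(1+\bar m)^{2+q}$.

If the monomial has no annihilator, its prefactor is $\varepsilon^{j-2}\theta^j\le\varepsilon^2$. If it has one, its prefactor is at most $\varepsilon^{j-2}\theta^{-j}\le1$, and it contributes only when $\bar m\ge1$. Summing against the local kernels proves Eq. (A9). The choice $\theta^3=\varepsilon$ is what allows both prefactors to be bounded in this way.

Let $P$ project onto $Q\le K$, and let $\Phi_K$ solve $i\dot\Phi_K=PVP\,\Phi_K$ with $\Phi_K(0)=|0\rangle$. The probability density of a path $m(s)$ is the product of its rates (6) times $e^{-\int\lambda}$. The powers of $\theta$ telescope, so multiplication by the first three factors of Eq. (8) gives the corresponding term of the Dyson series of $\Phi_K$. The last factor implements the circle representation of number states [14],

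$$|j\rangle=c_j\int_0^{2\pi}\frac{d\vartheta}{2\pi}\,e^{-ij\vartheta}\,D(\sqrt j\,e^{i\vartheta})|0\rangle,\qquad c_j\le e^{j/2}. \tag{A10}$$

Hence $\mathbb E[WG(t)]=\mathcal U(t)\Phi_K(t)$. Equation (A9) gives $\lambda\le CK$, and $N\le Q\le K$. This proves the bound on $W$ in Eq. (9).

To compare $\Phi_K$ with $\Phi$, let $\chi=\max(1-Q/K,0)$. Since $P\chi=\chi$,

$$\frac{d}{ds}\langle\Phi_K|\chi|\Phi\rangle=i\langle\Phi_K|[V,\chi]|\Phi\rangle .$$

The right side has modulus at most

$$\frac1K\sum_{m,m'}|\Phi_K(m')|\,|V_{m'm}|\,|Q(m')-Q(m)|\,|\Phi(m)| .$$

We apply Cauchy-Schwarz. We attach $\theta^{N(m)-N(m')}$ to $|\Phi_K(m')|^2$, and we attach the inverse factor and $|Q(m')-Q(m)|^2$ to $|\Phi(m)|^2$. The first sum is at most $CK$, by Eq. (A9) with $q=0$ and $|V_{m'm}|=|V_{mm'}|$. The second is at most $CK_0$, by Eq. (A9) with $q=2$ and Eq. (A4).

The derivative is therefore $O(\sqrt{K_0/K})$. The initial value is $1$, and $\|(1-\chi)\Phi\|^2\le\langle Q\rangle/K\le CK_0/K$. It follows that

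$$\|\Phi-\Phi_K\|^2=2-2\,\mathrm{Re}\langle\Phi_K|\Phi\rangle\le C\sqrt{K_0/K},$$

which completes the proof of Eq. (9).

The same rates bound each amplitude. The numbers $y_m=\theta^{-N(m)}\Phi_K(m)$ obey $|\dot y_m|\le CK\max_{m'}|y_{m'}|$, again by Eq. (A9) and Hermiticity. Therefore

$$|\Phi_K(m)|\le e^{CK}\,n^{-N(m)/6}. \tag{A11}$$

### 5. Overlap with an arbitrary Gaussian state

We show that for each $\ell$ there is a number $0<c<1$, depending only on $\ell$ and $d$, such that every normalized Gaussian state $G$ obeys

$$\sum_mc^{N(m)}\,\varepsilon^{N_{12}(m)}\,|\langle m|G\rangle|\le e^{K_0}. \tag{A12}$$

In this subsection, constants may depend on $\ell$. Fix a box $B$ with $q$ sites. Let $p_j$ be the probability of $N_B=j$ in $G$, and let $y=1-p_0$.

*Three or more quanta are a second order effect.* With $\bar N=\langle N_B\rangle$, the mean values and connected correlations in $B$ satisfy

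$$|\langle b\rangle|\le\bar N^{1/2},\qquad|\langle b^\dagger b\rangle_c|\le\bar N,\qquad|\langle bb\rangle_c|\le[\bar N(1+\bar N)]^{1/2}.$$

Wick's theorem gives $\langle N_B^2\rangle\le C\bar N(1+\bar N)$, and Cauchy-Schwarz gives $\bar N^2\le y\langle N_B^2\rangle$. If $Cy\le1/2$, it follows that $\bar N\le2Cy\le1$.

In that case each Wick term of $\langle N_B(N_B-1)(N_B-2)\rangle$ is $O(\bar N^2)$. Indeed, a term either has at least four factors, or it consists of three pairs, at least one of which is $\langle b^\dagger b\rangle_c$. Hence

$$\sum_{j\ge3}p_j\le C'y^2. \tag{A13}$$

For $Cy>1/2$ this holds trivially, after increasing $C'$.

*Measuring one box leaves a short Gaussian superposition.* For a vector $\Omega$ on the sites outside $B$, let $\|\Omega\|_{\rm sq}$ be the infimum of $\mathbb E|W|$ over its exact representations by Gaussian states. For a configuration $\mu$ of $j$ quanta in $B$, let $G_\mu=\langle\mu|G\rangle$ be the partial overlap.

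We write $G\propto\exp(f\cdot b^\dagger+\frac12b^\dagger Zb^\dagger)|0\rangle$. Then $G_0$ is a multiple of a Gaussian state $\mathcal U_0|0\rangle$. The vector $G_\mu$ is obtained from $G_0$ by applying a polynomial of degree at most $j$ in the $q$ operators $f_x+\sum_{z\notin B}Z_{xz}b_z^\dagger$, $x\in B$.

After conjugation with $\mathcal U_0$, each of these operators is the sum of a constant, an annihilator, and the creator of one mode. So $\mathcal U_0^\dagger G_\mu$ has at most $j$ quanta in at most $q$ modes, and it lies in a space of dimension at most $(q+1)^j$. Expanding in number states and using Eq. (A10) gives

$$\|G_\mu\|_{\rm sq}\le[e(q+1)]^{j/2}\|G_\mu\|.$$

There are at most $q^j$ configurations with $j$ quanta. With $R=[eq(q+1)]^{1/2}$, we obtain $\sum_{|\mu|=j}\|G_\mu\|_{\rm sq}\le R^j\sqrt{p_j}$.

*Iteration over boxes.* By Eq. (A13) we can choose $c\le1/(2R)$ so small that $\sum_{j\ge3}(cR)^j\sqrt{p_j}\le y/4$ for every $G$. Then

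$$\sum_\mu c^{|\mu|}\,\varepsilon^{\mathbb 1(|\mu|\in\{1,2\})}\|G_\mu\|_{\rm sq}\le\sqrt{1-y}+\varepsilon\sqrt y+\frac y4\le1+\varepsilon\sqrt y-\frac y4\le1+\varepsilon^2 .$$

The left side of Eq. (A12) obeys the triangle inequality in $G$, and its weight factorizes over boxes. Its supremum over Gaussian states therefore grows by at most a factor $1+\varepsilon^2$ when one box is added. There are at most $M$ boxes, which proves Eq. (A12).

### 6. Cost of squeezed states

The set of Gaussian states is invariant under $\mathcal U$, so we may work with $\Phi$. Fix $\gamma>0$. By Eq. (9), we can fix the ratio $K/K_0$ so that $\|\Phi-\Phi_K\|\le\frac14\min(\delta,1-\delta)$.

For the upper bound, we set $W=0$ on paths that end with $N>(3\kappa+\gamma)K_0$. This projects $\Phi_K$ onto $N\le(3\kappa+\gamma)K_0$. By Eq. (A7), the total error is at most $\delta/4+o(1)$. Equation (9) then gives

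$$\ln\mathcal C_{\rm sq}\le(\kappa+\gamma/3)K_0\ln n+CK .$$

For the lower bound we use a test vector, as is done for the stabilizer extent [15]. Suppose that $\|\Omega\|\le1$ and $\|\Omega-\Phi\|\le(1-\delta)/2$. Every admissible representation has $|\langle\Omega|\mathbb E[WG]\rangle|\ge(1-\delta)/2$, and hence

$$\mathbb E|W|\ge\frac{1-\delta}{2\sup_G|\langle\Omega|G\rangle|}. \tag{A14}$$

Let $\Omega$ be the restriction of $\Phi_K$ to the configurations with $N\ge(3\kappa-\gamma)K_0$ and $N_{12}\le\gamma K_0$. By Eqs. (A7) and (A8), the other configurations have probability at most $C/(\gamma\ell)+o(1)$ in $\Phi$. So $\Omega$ is a valid test vector for a large fixed $\ell$. Equations (A11) and (A12), together with $N\le K$, give

$$|\langle\Omega|G\rangle|\le e^{CK}\,n^{-(3\kappa-\gamma)K_0/6}\;c^{-K}\,n^{\gamma K_0/2}\,e^{K_0}.$$

Therefore

$$\ln\mathcal C_{\rm sq}\ge(\kappa-4\gamma/3)K_0\ln n-O(K_0),$$

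where the last constant depends on $\gamma$ and $\delta$. We divide both bounds by $K_0\ln n$, take the limit, and let $\gamma\to0$. This proves Eq. (13).

### 7. Cost of coherent states

Displacements preserve the set of coherent states, so we may work with $S\Phi$. We keep $K$ as in the previous subsection. Then $S\Phi_K=\mathbb E[W\,SD(\psi)|0\rangle]$, with $|W|\le e^{o(M)}$ and $\|\psi\|^2\le K=o(M)$.

By the Bloch-Messiah decomposition [16], there are orthonormal modes $a_j$, linear in the $b_x$, in which $S|0\rangle$ is a product of single-mode squeezed vacua. Commuting $D(\psi)$ through $S$ gives

$$SD(\psi)|0\rangle=\mathcal N\exp\Big[\sum_j\big(f_ja_j^\dagger+\tfrac12\tau_ja_j^{\dagger2}\big)\Big]|0\rangle,\qquad|\mathcal N|\le\prod_j(1-\tau_j^2)^{1/4}. \tag{A15}$$

Here $\tau_j=[\nu_j/(1+\nu_j)]^{1/2}$ is bounded away from $1$, and $\|f\|^2\le C\|\psi\|^2=o(M)$. The bound on $\mathcal N$ holds because a displacement can only lower the vacuum overlap of a squeezed vacuum.

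For a small fixed $\gamma>0$ we define

$$\Lambda=-\tfrac12\sum_j\ln(\tau_j+\gamma)\,a_j^\dagger a_j,\qquad\bar\Lambda=-\tfrac12\sum_j\nu_j\ln(\tau_j+\gamma).$$

The operator $S^\dagger\Lambda S-\bar\Lambda$ is quadratic and normal ordered, and its coefficient matrices have operator norm at most $C_\gamma$. On unit vectors with $N\le K$ its norm is at most $C_\gamma\sqrt{(M+K)(K+2)}=o(M)$. By Chebyshev's inequality, $|\Lambda-\bar\Lambda|\le\gamma M$ holds with probability $1-o(1)$ in the state $S\Phi_K$.

We introduce the two filters

$$F_\pm=\int\frac{d\eta}{\pi(1+\eta^2)}\,\exp\big[(\pm1+i\eta)(\Lambda-\bar\Lambda\pm\gamma M)\big].$$

The Fourier transform of the Cauchy density is $e^{-|x|}$. Hence $0\le F_\pm\le1$, and $F_\pm=1$ where $|\Lambda-\bar\Lambda|\le\gamma M$. It follows that $F_\pm S\Phi_K=S\Phi_K+o(1)$.

At fixed $\eta$, the integrand preserves the form (A15). It multiplies $|\mathcal N|$ by $e^{\mp\bar\Lambda+\gamma M}$. It replaces $\tau_j$ by a number $\tau_j'$ with $|\tau_j'|=\tau_j(\tau_j+\gamma)^{\mp1}$, and $f$ by a vector $f'$ with $\|f'\|^2=o(M)$. For both signs, $|\tau_j'|$ stays bounded away from $1$.

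For the lower bound we use Eq. (A14), for coherent $G$ and the state $S\Phi$, with $\Omega=F_+S\Phi_K$. The overlap of $\exp(f'a^\dagger+\frac12\tau'a^{\dagger2})|0\rangle$ with any coherent state is at most $\exp[|f'|^2/(2-2|\tau'|)]$ in modulus. Hence

$$\ln\mathcal C_{\rm coh}\ge2\bar\Lambda-\tfrac12\sum_j\ln(1-\tau_j^2)-2\gamma M-o(M).$$

For the upper bound we represent $F_-S\Phi_K$. We use $e^{\tau'a^{\dagger2}/2}=\mathbb E\,e^{\sqrt{\tau'}\zeta a^\dagger}$, with a real standard normal variable $\zeta$. The resulting coherent vectors have mean norm

$$\mathbb E\,e^{|f'+\sqrt{\tau'}\zeta|^2/2}\le(1-|\tau'|)^{-1/2}\exp\frac{|f'|^2}{2-2|\tau'|}.$$

Taking the product over modes gives

$$\ln\mathcal C_{\rm coh}\le2\bar\Lambda+\sum_j\Big[\tfrac12\ln(1-\tau_j^2)-\ln(1-\tau_j^2-\gamma\tau_j)\Big]+2\gamma M+o(M).$$

Both bounds lie within $C\gamma M+o(M)$ of

$$-\sum_j\big[\nu_j\ln\tau_j+\tfrac12\ln(1-\tau_j^2)\big]=\sigma M .$$

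Letting $\gamma\to0$ proves Eq. (14).

### 8. Single-particle Green's function

The bound on the moments of $\Psi'$ in App. A2 needs only bounded $\varphi$, $\dot\varphi$ and $f$, and a Gaussian initial state with bounded $\rho_x$. We apply it with $\varphi\equiv1$, for which $f=-g\varepsilon/2$. In the Bogolyubov vacuum, $\rho_x=M^{-1}\sum_{\mathbf k\ne0}v_{\mathbf k,0}^2$ is bounded for $d\ge2$.

The Heisenberg equation of the Hamiltonian (A2) is

$$i\dot b_{\mathbf k}=(e_{\mathbf k}+g)b_{\mathbf k}+g\,b_{-\mathbf k}^\dagger+\varepsilon R_{\mathbf k},$$

where $R_x$ is a bounded combination of on-site monomials. Let $b^B_{\mathbf k}(t)$ be the solution without the last term. Its coefficients (15) are bounded. Duhamel's formula, Parseval's identity and the moment bound give

$$\frac1M\sum_{\mathbf k}\big\|\big(b_{\mathbf k}(t)-b_{\mathbf k}^B(t)\big)^\dagger\Psi'(0)\big\|^2\le C\varepsilon^2 .$$

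For $t>0$ and $\mathbf k\neq0$, we have $ig_1=\langle b_{\mathbf k}(t)b_{\mathbf k}^\dagger\rangle$ and $\|b_{\mathbf k}^\dagger\Psi'(0)\|=u_{\mathbf k,0}$. Cauchy-Schwarz now yields Eq. (17).
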